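\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
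\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divisor}{div}

\title{Local birational triviality of families with birational fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogomolov, B\"ohning and Graf von Bothmer asked whether a flat projective family with mutually birational fibers is birationally trivial at every point of the base, after a finite base change. We show that the answer is negative. Over curves, and in fiber dimension at least two, the statement holds for a birational class exactly when that class is not ruled. For rational fibers over a curve, we prove that it becomes true after multiplying by $\bbP^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Varieties are defined over $\bbC$. The results on valuation rings in Sections~\ref{sec:generic} and~\ref{sec:local} hold in any characteristic.

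A theorem of Fischer and Grauert \cite{FG65} says that a holomorphic family of mutually isomorphic compact complex manifolds is trivial near each point of the base. Bogomolov, B\"ohning and Graf von Bothmer \cite[Theorem~1.1]{BBB16} proved a birational counterpart. Suppose that $X\to B$ is a flat projective family of varieties whose closed fibers are all birational to $F$. Then the geometric generic fiber is birational to $F$ as well, so $X$ becomes birational to a product over a finite cover of a dense open subset of $B$. This conclusion gives no information at a prescribed point of $B$. To discuss such points, we use the following terminology.

\begin{defn}[Birational isotriviality at a point]\label{def:main}
A \emph{family} is a flat, separated, finitely presented morphism with geometrically integral fibers. Two families over a scheme $B$ are \emph{$B$-birational} if they have $B$-isomorphic open subsets which meet every fiber.

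A family $X$ over a variety $B$ is \emph{birationally isotrivial at} a closed point $b$ if there are a variety $F$, a finite surjective morphism from a variety $B'$ to a neighborhood of $b$, and an open subset $U\subset B'$ containing a point over $b$, such that $X\times_BU$ is $U$-birational to $F\times U$.
\end{defn}

In other words, the trivialization is required to be a local isomorphism at the generic point of $X_b$. Over a smooth curve it is enough that it restrict to a birational map on $X_b$. The authors of \cite{BBB16} asked for the full analogue of the Fischer--Grauert theorem.

\begin{ques}[{\cite[Question~4.1]{BBB16}}]\label{ques:BBB}
Is a projective family with mutually birational closed fibers birationally isotrivial at every point of its base?
\end{ques}

For non-ruled fibers over a curve, a positive answer follows from the classical argument of Matsusaka and Mumford \cite{MM64}. Our first result answers Question~\ref{ques:BBB} in the negative, and shows that the classical case is the only one in which it has a positive answer.

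\begin{thm}\label{thm:main}
For a smooth projective variety $F$ of dimension $n\geq 2$, the following are equivalent.
\begin{enumerate}
\item Every projective family over a smooth curve whose closed fibers are all birational to $F$ is birationally isotrivial at every closed point.
\item $F$ is not ruled, that is, not birational to a product $Y\times\bbP^1$.
\end{enumerate}
For $F=\bbP^n$, there is a counterexample to \textup{(1)} over $\bbA^1$ with $X_t\cong\bbP^n$ for all $t\neq 0$.
\end{thm}

The smallest counterexample is the degeneration of $\bbP^2$ to the cone over a nodal rational sextic. Our second result says that, for rational fibers, two extra variables for each dimension of the base remove the obstruction. Their number depends neither on the dimension of the fibers nor on their singularities.

\begin{thm}\label{thm:stable}
Let $X\to B$ be a projective family over a variety of dimension $\delta$ whose closed fibers are rational of dimension $n$. Then there are a proper, surjective, generically finite morphism of varieties $B'\to B$ and an open cover $B'=\bigcup U_i$ such that $(X\times_BU_i)\times\bbP^{2\delta}$ is $U_i$-birational to $\bbP^{n+2\delta}\times U_i$ for all $i$.

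In particular, if $B$ is a curve, then $X\times\bbP^2$ is birationally isotrivial at every closed point.
\end{thm}

Some hypothesis close to rationality is necessary here; see Proposition~\ref{prop:stable_fail}.

Kontsevich and Tschinkel \cite{KT19}, following work of Nicaise and Shinder \cite{NS19} on stable rationality, proved that rationality specializes in smooth proper families. Their theorem compares the birational types of the fibers. Combined with our local theorem, it yields a birational \emph{map} that specializes, with no base change.

\begin{cor}\label{cor:KT}
Let $X\to B$ be a smooth projective family over a smooth curve, whose generic fiber is rational over $\bbC(B)$ of dimension $n$. Then each point of $B$ has a neighborhood $U$ such that $X_U\times\bbP^2$ is $U$-birational to $\bbP^{n+2}\times U$.
\end{cor}

\subsection*{Strategy of the proof}

Both theorems are related to Cremona equivalence. Mella and Polastri \cite{MP09} showed that birational embeddings of a variety in $\bbP^N$ are Cremona equivalent in codimension at least two (see also \cite{Jel87}), while hypersurfaces of large degree and small multiplicities show that this fails in codimension one. We use both ideas, and prove the versions that we need.

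For Theorem~\ref{thm:main}, we start from a family whose special fiber $E$ contains such a hypersurface $D$. We blow up $D$ and keep only the exceptional divisor, which is birational to $D\times\bbP^1$. A trivialization would spread a section $D\times\{\lambda\}$ to a horizontal divisor $H$ which is a section of a ruling. Then $K+H$ would not be pseudo-effective. We use the minimal model program to show that $K+H$ is pseudo-effective for \emph{every} horizontal divisor whose limit contains $D$, whatever the other components of that limit are. The technique of following a fiber through a relative minimal model program is familiar from deformation problems, as in \cite{dFH11}.

For Theorem~\ref{thm:stable}, the main case is that of a valuation ring of rank one. The generic fiber has two birational embeddings in $\bbA^{n+2}$. One is linear, and the other comes from lifting coordinates of the special fiber. A Cremona transformation between them identifies thin non-archimedean tubes around their images. A tube around the first image is a model of $X\times\bbA^2$, and a tube around the second can be straightened by approximation. The result is a birational analogue of Asanuma's stable structure theorem for fibrations by affine spaces \cite{Asa87}.

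\begin{rem}
The special fibers of our counterexamples are singular, as the setting of \cite{BBB16} allows. They can be taken normal in dimension three (Example~\ref{ex:cone}). We do not decide the variant of Question~\ref{ques:BBB} in which all fibers are smooth, nor whether $\bbP^2$ can be replaced by $\bbP^1$ in Theorem~\ref{thm:stable}.
\end{rem}

\subsection*{Organization}

Section~\ref{sec:prelim} collects facts on valuation rings and hypersurface models. The pseudo-effectivity statement is proved in Section~\ref{sec:mmp} and applied in Section~\ref{sec:examples}, where the counterexamples are built. Section~\ref{sec:local} treats rational fibers over a valuation ring. The results stated above are deduced in Section~\ref{sec:global}.

\section{Algebraic preliminaries}\label{sec:prelim}

Our conventions for pairs and for the minimal model program follow \cite{KM98,BCHM10}.

\subsection{The generic point of the closed fiber}\label{sec:generic}

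Let $V$ be a valuation ring with fraction field $K$. For a family $X\to\Spec V$, we write $V(X)$ for the local ring of $X$ at the generic point $\xi$ of the closed fiber. When $X$ is affine space with coordinates $y=(y_1,\dots,y_n)$, this is the ring $V(y)$ of the Gauss valuation on $K(y)$.

\begin{lem}[Local rings of families]\label{lem:generic}
Let $X$ and $X'$ be families over $V$.
\begin{enumerate}
\item $V(X)$ is a valuation ring of $K(X)$. For a prime $\fp\subset V$, we have $V(X)/\fp V(X)=(V/\fp)(X)$, and $\fp V(X)$ is the maximal ideal of $V_\fp(X)$.
\item $X$ and $X'$ are $V$-birational if and only if $V(X)\cong V(X')$ over $V$.
\item Suppose that $V$ has rank one, and that the residues of $h_1,\dots,h_n\in V(X)$ are algebraically independent generators of the function field of the closed fiber. Then $h$ is a separating transcendence basis of $K(X)/K$, the valuation restricts to the Gauss valuation on $K(h)$, and $K(h)$ is dense in $K(X)$.
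\end{enumerate}
\end{lem}

\begin{proof}
The closed fiber is geometrically integral, so $X$ is smooth over $V$ at $\xi$. Hence $V(X)$ is a local ring of an \'etale $V(y)$-algebra, and such a ring is a valuation ring. It is flat over $V$, so its fraction field is $K(X)$. The same applies to its quotient $(V/\fp)(X)$. Thus $\fp V(X)$ is the prime corresponding to the generic point of the fiber over $\fp$. A prime of a valuation ring equals the maximal ideal of the localization at that prime. This gives (1).

An isomorphism $V(X)\cong V(X')$ extends to open neighborhoods, since both families are finitely presented. These neighborhoods meet all fibers by flatness. The converse in (2) is clear.

In (3), the map $h\colon X\dto\bbA^n_V$ is \'etale at $\xi$, because it is so on the closed fiber, and the residue field extension is trivial. So $K(X)/K(h)$ is finite separable, and $V(X)$ embeds in the henselization of $V(h)$. In rank one, the henselization is contained in the completion.
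\end{proof}

\subsection{Hypersurface models}

\begin{defn}[Coble type]\label{def:coble}
Let $D$ be a prime divisor on a variety $E$ which is smooth at the generic point of $D$. We say that $D$ is \emph{of Coble type} if there are integers $0<e<N$ and a nonzero rational $N$-canonical form $\omega$ on $E$ such that $\ord_D\omega=-e$, while $\omega$ has no pole along any other divisor over $E$.
\end{defn}

This property depends only on the valuation $\ord_D$ of $\bbC(E)$. Suppose that $D=\{f=0\}\subset\bbP^n$ is irreducible of degree $d>n+1$, and that the pair $(\bbP^n,\frac{n+1}{d}D)$ is canonical. Then $D$ is of Coble type, with
\[
\omega=(dx_1\wedge\dots\wedge dx_n)^{\otimes d}/f(1,x_1,\dots,x_n)^{n+1}.
\]
The pair is canonical whenever $\frac{n+1}{d}\mult_qD\leq 1$ for all points $q$; see \cite[Section~3]{Kol97}. A nodal plane sextic is an example.

\begin{lem}[Models of small multiplicity]\label{lem:projection}
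Every smooth projective variety $Y$ of dimension $m\geq1$ is birational to a hypersurface of Coble type in $\bbP^{m+1}$.
\end{lem}

\begin{proof}
We first recall an argument of Tougeron on jets. Let $\sO=\bbC[[x_1,\dots,x_m]]$, with maximal ideal $\fm$. Let
\[
\Sigma_r\subset(\sO/\fm^{r+1})^{m+1}
\]
be the closed set of tuples generating an ideal $I$ with $\dim\sO/(I+\fm^{r+1})>r$. It is invariant under changes of coordinates and multiplication by units.

If the $r$-jet of a tuple of power series is not in $\Sigma_r$, then $I+\fm^j=I+\fm^{j+1}$ for some $j\leq r$. Nakayama's lemma gives $\fm^r\subset I$, and so $\dim\sO/I\leq r$. In particular, $\Sigma_{r'}$ lies in the preimage of $\Sigma_r$ for $r'\geq r$. On the other hand, for polynomials $f_0,\dots,f_m$ of degree at most $r$, the ideal
\[
(f_0,\ f_1+x_1^{r+1},\ \dots,\ f_m+x_m^{r+1})
\]
has finite colength. Apply this to one point of each component of $\Sigma_r$. It shows that, for $r'\gg r$, the set $\Sigma_{r'}$ contains no component of the preimage of $\Sigma_r$. Thus the codimension of $\Sigma_r$ tends to infinity. Fix $r$ for which it exceeds $2m+1$.

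Let $L$ be a very ample line bundle on $Y$ which generates $r$-jets at every point and separates any $m+2$ points. A general tuple of $m+2$ sections of $L$ gives a finite birational morphism from $Y$ to a hypersurface $D\subset\bbP^{m+1}$ of degree $d=L^m$. The fiber over a point $q$ is cut out by $m+1$ linear combinations of the sections. Denote its ideal sheaf by $I_q$.

The pairs $(p,q)\in Y\times\bbP^{m+1}$ form a variety of dimension $2m+1$. So, by the choice of $r$, a general tuple satisfies $\fm_p^r\subset I_q\sO_{Y,p}$ for all $p$ and $q$. Next, requiring $m+2$ given distinct points to lie over a given $q$ imposes $(m+1)(m+2)$ conditions. These data depend on only $m(m+2)+m+1$ parameters, so each fiber has at most $m+1$ points. The projection formula for Hilbert--Samuel multiplicities now gives
\[
\mult_qD=\sum_{p\mapsto q}e(I_q\sO_{Y,p})\leq(m+1)r^m.
\]
This bound is independent of $L$. We conclude by choosing $L$ with $d>(m+2)(m+1)r^m$.
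\end{proof}

We also need a model of $Y$ which degenerates to a rational variety.

\begin{lem}[Weierstrass models]\label{lem:weierstrass}
Every variety $Y$ of dimension $m\geq 1$ is birational to an irreducible hypersurface
\[
y^b-x^a+\sum_{bi+aj<ab}c_{ij}(s)x^iy^j=0,
\]
where $a,b$ are coprime positive integers, $s=(s_1,\dots,s_{m-1})$, and $c_{ij}\in\bbC[s]$.
\end{lem}

\begin{proof}
The order of vanishing at a smooth point of $Y$ is a valuation whose residue field is purely transcendental of degree $m-1$. Lift generators of that field to $s_1,\dots,s_{m-1}\in\bbC(Y)$. The valuation is then a place $p$ of degree one of the function field in one variable $\bbC(Y)/\bbC(s)$.

For large coprime $a$ and $b$, Riemann--Roch gives functions $x$ and $y$ with polar divisors $bp$ and $ap$. They generate $\bbC(Y)$ over $\bbC(s)$, as their degrees are coprime. After multiplying them by elements of $\bbC(s)^\times$, we may assume that $y^b/x^a$ takes the value $1$ at $p$.

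The minimal polynomial of $y$ over $\bbC(s)(x)$ has degree $b$ and coefficients in $\bbC(s)[x]$. The monomials $x^iy^j$ with $j<b$ have pairwise different pole orders $bi+aj$. Hence the one of largest order that occurs must cancel the pole of $y^b$, and it is $x^a$. This gives the stated equation with $c_{ij}\in\bbC(s)$. Replacing $(x,y)$ by $(g^bx,g^ay)$, where $g\in\bbC[s]$ is a common denominator, makes the coefficients polynomial.
\end{proof}

\section{Input from the minimal model program}\label{sec:mmp}

The following statement is the source of the obstruction in Theorem~\ref{thm:main}.

\begin{prop}[Horizontal divisors through a divisor of Coble type]\label{prop:psef}
Let $\cP\to C$ be a projective surjective morphism from a normal variety to a smooth curve. Let $E$ be a component of the fiber over $c\in C$, and let $D\subset E$ be a divisor of Coble type. Assume that $\cP\to C$ is smooth at the generic point $\gamma$ of $D$.

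Let $H\subset\cP$ be a prime divisor which dominates $C$ and contains $D$. Let $\cW\to\cP$ be a projective resolution on which the strict transform $H_\cW$ is smooth. Then $K_\cW+H_\cW$ is pseudo-effective over $C$.
\end{prop}

\begin{proof}
Take $e,N,\omega$ as in Definition~\ref{def:coble}. Put
\[
l=\ord_D(H|_E)\geq1,\qquad \theta=\frac{e}{Nl}<1,\qquad \Delta=\theta H_\cW.
\]
The pair $(\cW,\Delta)$ is klt. Suppose that the conclusion fails. Then $K_\cW+\Delta$ is not pseudo-effective over $C$.

By \cite{BCHM10}, we may run a $(K_\cW+\Delta)$-MMP over $\cP$ and reach a minimal model $(\cW_0,\Delta_0)$ over $\cP$. The ring $\sO_{\cP,\gamma}$ is regular of dimension two, and $\mult_\gamma(\theta H)\leq\theta l<1$. So every exceptional divisor centered at $\gamma$ has positive discrepancy for $(\cP,\theta H)$. By the negativity lemma, $\cW_0\to\cP$ has no exceptional divisor over a small neighborhood of $\gamma$. As $\cP$ is smooth there, this morphism is an isomorphism over $\gamma$.

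The divisor $K_{\cW_0}+\Delta_0$ is still not pseudo-effective over $C$. By \cite[Corollary~1.3.3]{BCHM10}, there is an MMP over $C$,
\[
(\cW_0,\Delta_0)\dto(\cW_1,\Delta_1)\dto\cdots,
\]
through $\bbQ$-factorial pairs, which ends with a Mori fiber space. We will show by induction that each extremal contraction in this program is birational and is a local isomorphism at $\gamma$. This is a contradiction, since the last one is of fiber type.

Assume, then, that $\cP\dto\cW_i$ is a local isomorphism at $\gamma$. Let $E_i$ be the strict transform of $E$, with normalization $\nu\colon\bar E\to E_i$. We keep the name $D$ for the closure of $\gamma$ in $E_i$ or in $\bar E$. The fiber of $\cW_i$ over $c$ is $E_i+G$, where $G\geq0$ does not contain $\gamma$. Since $\nu^*(E_i+G)\sim0$, adjunction gives
\[
\nu^*(K_{\cW_i}+\Delta_i)\sim_\bbQ
\Theta:=\frac1N\divisor_{\bar E}(\omega)+\Diff_{\bar E}(0)+\nu^*G+\nu^*\Delta_i.
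\]
The different is effective, and it vanishes where $\cW_i$ and $E_i$ are both smooth \cite[Proposition~4.5]{Kol13}. The coefficient of $D$ in $\Theta$ is therefore $-e/N+\theta l=0$. All other coefficients are nonnegative, because $\omega$ has no other pole on any model of $E$. Thus
\[
\Theta\geq0\qquad\text{and}\qquad D\not\subset\Supp\Theta.
\]

Suppose that the extremal contraction of $\cW_i$ is of fiber type, or that its exceptional locus contains $\gamma$. Then a general point $p\in D$ lies on a contracted curve $\ell$. This curve is contained in the fiber over $c$, which agrees with $E_i$ near $p$. So $\ell\subset E_i$. The map $\nu$ is an isomorphism over $p$, and $p\notin\nu(\Supp\Theta)$. Hence the strict transform $\bar\ell\subset\bar E$ is not contained in $\Supp\Theta$, and
\[
(K_{\cW_i}+\Delta_i)\cdot\ell=\Theta\cdot\bar\ell\geq0.
\]
This is impossible for a contracted curve. So the contraction is birational and is a local isomorphism at $\gamma$. The same then holds for $\cW_i\dto\cW_{i+1}$, which completes the induction.
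\end{proof}

\section{Construction of the counterexamples}\label{sec:examples}

In this section, $t$ denotes the coordinate on the base $\bbA^1$.

\subsection{A criterion for non-triviality}

\begin{prop}[Modification along a divisor of Coble type]\label{prop:criterion}
Let $\cA\to\bbA^1$ be an affine family and let $P\in\sO(\cA)$. Assume that the subscheme $D=\{t=P=0\}$ is an integral divisor of Coble type in $E=\cA_0$, and that $\cA\to\bbA^1$ is smooth at its generic point $\gamma$. Put
\[
X^\circ=\{P=tw\}\subset\cA\times\bbA^1_w.
\]
Then a family $X\to\bbA^1$ which contains $X^\circ$ as an open subscheme is not birationally isotrivial at $0$.
\end{prop}

\begin{proof}
The projection $X^\circ\to\cA$ is an isomorphism over $t\neq0$, and $X^\circ_0=D\times\bbA^1_w$. Let $Y$ be a smooth projective model of $D$.

Suppose that $X$ is birationally isotrivial at $0$. After normalizing the cover, we obtain a smooth curve $C$, a nonconstant morphism $C\to\bbA^1$, a point $c$ over $0$, and a birational map over $C$,
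\[
\Phi\colon X^\circ_C\dto Y\times\bbP^1\times C,
\]
which is a local isomorphism at the generic point of the fiber over $c$. Composing with a birational self-map of $Y\times\bbP^1$, we may assume that $\Phi$ restricts on this fiber to the natural map $D\times\bbA^1_w\dto Y\times\bbP^1$.

For general $\lambda\in\bbC$, the map $\Phi$ is a local isomorphism at the generic point of $D\times\{\lambda\}$. So the strict transform of $Y\times\{\lambda\}\times C$ is a prime divisor of $X_C^\circ$ which dominates $C$ and contains $D\times\{\lambda\}$. It maps birationally to a prime divisor of $\cA_C$ passing through $\gamma$. Let $\cP$ be the normalization of a projective closure of $\cA_C$ over $C$, and let $H\subset\cP$ be the corresponding divisor. Then $H$ satisfies the hypotheses of Proposition~\ref{prop:psef}.

Choose the resolution $\cW\to\cP$ so that $\Phi$ induces a morphism $\cW\to Y\times\bbP^1\times C$. This morphism is an isomorphism away from a subset of codimension at least two in the target. A general curve $\ell=\{\mathrm{pt}\}\times\bbP^1\times\{\mathrm{pt}\}$ misses that subset, so
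\[
(K_\cW+H_\cW)\cdot\ell=-2+1<0.
\]
These curves are vertical over $C$ and sweep out a dense subset of $\cW$. This contradicts Proposition~\ref{prop:psef}.
\end{proof}

\begin{ex}[Degenerations of projective space]\label{ex:cone}
Let $n\geq2$. By Lemma~\ref{lem:projection}, there is a rational hypersurface $D=\{f=0\}\subset\bbP^n$ of Coble type, say of degree $d$. Consider the projective family
\[
X=\{f(x_0,\dots,x_n)=tw\}\subset\bbP(1,\dots,1,d)\times\bbA^1.
\]
We have $X_t\cong\bbP^n$ for $t\neq0$, and $X_0$ is a cone over $D$. So all fibers are rational. Proposition~\ref{prop:criterion}, applied to the chart $x_0=1$ with $\cA=\bbA^n\times\bbA^1$, shows that $X$ is not birationally isotrivial at $0$.

For $n=2$, we may take a rational sextic with ten nodes. For $n=3$, we may take a sextic surface whose singularities are ten ordinary triple points, which is rational \cite{EPS03}. Blowing up these points is crepant for $(\bbP^3,\frac23D)$ and makes $D$ smooth, so the pair is canonical. In this case $X_0$ is normal.
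\end{ex}

\subsection{Arbitrary ruled varieties}

\begin{prop}[A counterexample in every ruled class]\label{prop:ruled}
Let $Y$ be a smooth projective variety of dimension $m\geq1$. There is a projective family $X\to\bbA^1$, with all closed fibers birational to $Y\times\bbP^1$, which is not birationally isotrivial at $0$.
\end{prop}

\begin{proof}
Take a model of $Y$ as in Lemma~\ref{lem:weierstrass}, and let $\cY\to\bbA^1$ be defined by the vanishing of
\[
G=y^b-x^a+\sum_{bi+aj<ab}t^{ab-bi-aj}c_{ij}(s)x^iy^j.
\]
Over $t\neq 0$, the substitution $(x,y)\mapsto(t^bx,t^ay)$ identifies $\cY$ with the constant family given by that model. The special fiber is the rational variety
\[
\cY_0=\Spec\bbC[z^a,z^b,s],\qquad x=z^b,\quad y=z^a.
\]
The morphism $\cY\to\bbA^1$ is flat, and it is smooth at the points of $\cY_0$ with $x\neq0$. Set $\cA=\cY\times\bbA^1_u$.

By Lemma~\ref{lem:projection}, $Y$ is birational to a hypersurface of Coble type in $\bbP^{m+1}$. In general affine coordinates $(z,s,u_0)$, its equation $f$ is monic of some degree $d$ in $u_0$. Make the birational substitution $u=z^{ab}u_0$, and put
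\[
Q(z,s,u)=z^{abd}f(z,s,u/z^{ab}).
\]
This polynomial is monic in $u$, and its other coefficients lie in $z^{ab}\bbC[z,s]\subset\bbC[z^a,z^b,s]$. So it is the restriction to $\cA_0$ of some $P\in\bbC[x,y,s,u]$ which is monic of degree $d$ in $u$.

The coordinate ring of $D=\{t=P=0\}$ is free over $\sO(\cY_0)$, so it embeds in the field $\bbC(z,s)[u]/(Q)$. Thus $D$ is integral, birational to $Y$, and of Coble type in $\cA_0$. It dominates $\cY_0$, so $\cA\to\bbA^1$ is smooth at its generic point. The geometric fibers of
\[
X^\circ=\{G=0,\ P=tw\}
\]
are $\cY_t\times\bbA^1_u$ for $t\neq0$, and $D\times\bbA^1_w$ for $t=0$. They are integral and birational to $Y\times\bbP^1$.

It remains to compactify without adding components to any fiber. Give degree $0$ to $t$, and degree $1$ to $x$, to the $s_i$, to $w$, and to a new variable $v$. Choose $\deg y$ so large that $y^b$ is the term of highest degree in $G$. Then choose $\deg u$ so large that $u^d$ is the term of highest degree in $P-tw$. Homogenize both polynomials using $v$, and let $S$ be the resulting graded quotient of $\bbC[t,x,y,s,u,w,v]$.

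The ring $S$ is free over $\bbC[t,x,s,w,v]$, with basis $y^ju^i$ for $j<b$ and $i<d$. Hence $X=\Proj S$ is flat and projective over $\bbA^1$, and $v$ is a nonzerodivisor in the homogeneous coordinate ring of each geometric fiber. That ring therefore embeds in the domain $\sO(X_t^\circ)[v^{\pm1}]$. So $X$ is a family containing $X^\circ=\{v\neq0\}$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Persistence under stabilization}

Call a smooth projective variety $Y$ \emph{$R$-trivial} if its generic point, viewed in $Y(\bbC(Y))$, is $R$-equivalent to a point of $Y(\bbC)$. Stably rational varieties are $R$-trivial, and $R$-trivial varieties are rationally connected.

\begin{prop}[Stable counterexamples]\label{prop:stable_fail}
Let $X$ be the family constructed from $Y$ in Proposition~\ref{prop:ruled}. If $X\times\bbP^r$ is birationally isotrivial at $0$ for some $r$, then $Y$ is $R$-trivial.
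\end{prop}

\begin{proof}
We use the category obtained from smooth varieties by inverting birational morphisms. A rational map $g$ defines a morphism $[g]$ in this category. We have $[g\circ g']=[g][g']$ whenever $g'$ sends the generic point into the domain of $g$. Kahn and Sujatha \cite[Theorem~6.6.3]{KS15} proved that in this category
\begin{equation}\label{eq:KS}
\Hom(Z,Z')=Z'(\bbC(Z))/R\qquad\text{for $Z'$ proper.}
\end{equation}

Put $Z=Y\times\bbP^{r+1}$. As before, the hypothesis gives a pointed smooth curve $(C,c)$ over $(\bbA^1,0)$ and a birational map $Z\times C\dto X_C\times\bbP^r$ which is a local isomorphism at the generic point of $Z\times\{c\}$. Compose it with the projections
\[
X_C\times\bbP^r\dto\cY_C\dto Y,
\]
where the last map comes from the product structure of $\cY$ over $t\neq0$. Call the composite $\varphi\colon Z\times C\dto Y$.

The last projection is defined at the generic point of $\cY_0$, since $\cY_C$ is smooth there and $Y$ is proper. Moreover, $X_0$ dominates $\cY_0$. So the restriction $\varphi_c\colon Z\dto Y$ factors through a dominant map $Z\dto\bbP^m$. By \eqref{eq:KS}, the set $\Hom(Z,\bbP^m)$ has one element. Hence $[\varphi_c]$ factors through $\Spec\bbC$.

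The map $(\varphi,\mathrm{pr}_C)\colon Z\times C\dto Y\times C$ is birational to a trivial $\bbP^{r+1}$-bundle. So it has a rational section $\sigma$ whose image meets the domain of $\varphi$. As $Z$ is proper, $\sigma$ restricts over $c$ to a map $\sigma_c\colon Y\dto Z$. Let $i_Y$ and $i_Z$ be the inclusions of the fibers over $c$. Then
\[
\mathrm{id}_Y=[\varphi][\sigma][i_Y]=[\varphi][i_Z][\sigma_c]=[\varphi_c][\sigma_c].
\]
So $\mathrm{id}_Y$ factors through $\Spec\bbC$. By \eqref{eq:KS}, this means that $Y$ is $R$-trivial.
\end{proof}

\section{The local trivialization theorem}\label{sec:local}

We turn to rational fibers. The first lemma is a form of Cremona equivalence in codimension two \cite{Jel87,MP09}, over a field which need not be algebraically closed.

\begin{lem}[Exchange of coordinates]\label{lem:exchange}
Let $K$ be an infinite field, let $L=K(x_1,\dots,x_n)$ be purely transcendental of degree $n$, and let $h$ be a separating transcendence basis of $L/K$. Put $\sO=L[W_1,W_2]_{(W_1,W_2)}$. There are $U_1,\dots,U_{n+2}\in\sO$ such that:
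\begin{enumerate}
\item $K(U_1,\dots,U_{n+2})=L(W_1,W_2)$;
\item the $dU_i$ form a basis of $\Omega_{\sO/K}$;
\item $U_i|_{W=0}=h_i$ for $1\leq i\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a tuple in $\sO$ \emph{admissible} if it satisfies (1) and (2), and call $a_i=U_i|_{W=0}\in L$ its \emph{values}.

Suppose that the values $a_i$ with $i\neq j$ generate $L$ over $K$. Then $a_j$ can be changed to any $p\in L$. Indeed, write $p-a_j=R((a_i)_{i\neq j})$, where $R$ is a quotient of polynomials over $K$ whose denominator does not vanish at these values. Replacing $U_j$ by $U_j+R((U_i)_{i\neq j})$ preserves admissibility.

Say that a separating transcendence basis $c$ is \emph{attained} if some admissible tuple has values $(c,p,*)$ with $L=K(c,p)$. The tuple $(x,W_1,W_2)$ shows that $x$ is attained. Assume that $c$ is attained, and that $c'=(c_1',c_2,\dots,c_n)$ is another separating transcendence basis. The finite separable extensions $L/K(c)$ and $L/K(c')$ have finitely many intermediate fields. As $K$ is infinite, $L$ is not a finite union of proper $K$-subspaces. So there is $p'$ with $L=K(c,p')=K(c',p')$. We change the values in two steps:
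\[
(c,p,*)\ \longmapsto\ (c,p,p')\ \longmapsto\ (c,c_1',p').
\]
After permuting the entries, we see that $c'$ is attained.

A tuple of $n$ elements is a separating transcendence basis exactly when its differentials form a basis of $\Omega_{L/K}$. By the exchange lemma of linear algebra, we can pass from $x$ to $h$ by such replacements and by permutations. Thus $h$ is attained.
\end{proof}

\begin{prop}[Approximation by birational coordinates]\label{prop:approx}
In the situation of Lemma~\ref{lem:exchange}, let $|\cdot|$ be a non-archimedean absolute value on $L$ which is nontrivial on $K$. Assume that it restricts to the Gauss norm on $K(h)$, and that $K(h)$ is dense in $L$. Extend it to $L(w)=L(w_1,w_2)$ by the Gauss norm. Then there are generators $u_1,\dots,u_{n+2}$ of $L(w)$ over $K$ with
\[
|u_i-h_i|<1\quad(1\leq i\leq n),\qquad |u_{n+j}-w_j|<1\quad(j=1,2).
\]
\end{prop}

\begin{proof}
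We use the maximum norm for vectors and matrices, and write $\partial$ for the Jacobian matrix with respect to $h$.

We need two elementary estimates. The derivations $\partial/\partial h_i$ do not increase the Gauss norm on $K(h)$, so they extend continuously to the completion, which contains $L$. Since $L/K(h)$ is separable, these extensions agree on $L$ with the algebraic ones. Thus
\begin{equation}\label{eq:derivative}
|\partial\zeta|\leq|\zeta|\qquad\text{for }\zeta\in L.
\end{equation}
Next, let $g\in K(y_1,\dots,y_n)$, and let $\epsilon\in L(w)^n$ satisfy $|\epsilon|<1$. Write $g$ as a constant times a quotient of two polynomials of Gauss norm one. Both polynomials have absolute value one at $h$ and at $h+\epsilon$. Expanding them in $\epsilon$ gives
\begin{equation}\label{eq:taylor}
|g(h+\epsilon)-g(h)-\partial g(h)\,\epsilon|\leq|g(h)|\,|\epsilon|^2.
\end{equation}

Take $U$ as in Lemma~\ref{lem:exchange}, and split it into $U'=(U_1,\dots,U_n)$ and $U''=(U_{n+1},U_{n+2})$. Modulo $(W_1,W_2)^2$, write
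\[
U'\equiv h+AW,\qquad U''\equiv\zeta+BW,
\]
where the vector $\zeta$ and the matrices $A,B$ have entries in $L$. By Lemma~\ref{lem:exchange}(2), the block matrix
$\left(\begin{smallmatrix}I&A\\ \partial\zeta&B\end{smallmatrix}\right)$
is invertible. Hence so is the $2\times2$ matrix
\[
J=B-(\partial\zeta)A.
\]
By density, we can fix $M\in\mathrm{GL}_2(K(y))$ with $|M(h)J-I|<1$.

Let $\tau\in K^\times$ be small, and identify $L(W)$ with $L(w)$ by $W=\tau w$. Below, the implied constants do not depend on $\tau$. We have
\[
U'=h+\tau Aw+O(|\tau|^2),\qquad U''=\zeta+\tau Bw+O(|\tau|^2).
\]
Choose $g\in K(y)^2$, depending on $\tau$, with $|g(h)-\zeta|\leq|\tau|^2$. Then $|g(h)|$ stays bounded, and $|\partial g(h)-\partial\zeta|\leq|\tau|^2$ by \eqref{eq:derivative}. So \eqref{eq:taylor} gives
\[
g(U')=\zeta+\tau(\partial\zeta)Aw+O(|\tau|^2),\qquad M(U')=M(h)+O(|\tau|).
\]
Define $u=(u',u'')$ by
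\[
u'=U',\qquad u''=\tau^{-1}M(U')\bigl(U''-g(U')\bigr).
\]
Then $u'=h+O(|\tau|)$ and $u''=M(h)Jw+O(|\tau|)$. The required inequalities follow for small $\tau$. Finally, $u''$ is obtained from $U''$ by an invertible affine transformation over $K(U')$. Therefore $K(u)=K(U)=L(w)$.
\end{proof}

\begin{thm}[Local trivialization]\label{thm:local}
Let $V$ be a valuation ring of finite rank $\rho$. Let $X\to\Spec V$ be a family whose fiber over each prime $\fp$ is rational over $\kappa(\fp)$ of dimension $n$. Then $X\times\bbA^{2\rho}$ is $V$-birational to $\bbA_V^{n+2\rho}$.
\end{thm}

\begin{proof}
We use induction on $\rho$. The case $\rho=0$ is the hypothesis. For $\rho\geq1$, let $\fp$ be the prime of height one, and let $K$ be the fraction field of $V$. Put $X'=X\times\bbA^{2\rho-2}$. By induction, $(V/\fp)(X')$ is a Gauss valuation ring $(V/\fp)(\bar h)$. Lift $\bar h$ to a tuple $h$ in $V(X')$.

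By Lemma~\ref{lem:generic}(3) for $V_\fp$, the field $L=K(X')$ and the tuple $h$ satisfy the hypotheses of Proposition~\ref{prop:approx}. We obtain generators $u$ of $L(w_1,w_2)$ over $K$ which are congruent to $(h,w)$ modulo the maximal ideal of $V_\fp(X'\times\bbA^2)$. By Lemma~\ref{lem:generic}(1), this ideal is $\fp V(X'\times\bbA^2)$.

So the $u_i$ lie in $V(X'\times\bbA^2)$, and their residues are algebraically independent over the residue field of $V$. This means that $V(X'\times\bbA^2)$ dominates the Gauss valuation ring $V(u)$. Both are valuation rings of $K(u)$, so they coincide. Now apply Lemma~\ref{lem:generic}(2).
\end{proof}

\section{Globalization and proofs of the main theorems}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ is ruled, then (1) fails by Proposition~\ref{prop:ruled}. The assertion about $\bbP^n$ is Example~\ref{ex:cone}.

For the converse, we recall the argument of \cite{MM64}. Let $F$ be non-ruled, and let $X\to B$ be as in (1). By \cite[Theorem~1.1]{BBB16}, there are a finite cover $C\to B$ by a smooth curve and a birational map $X_C\dto F\times C$ over $C$. For a closed point $c\in C$, the local ring of $X_C$ at the generic point of $X_c$ is a divisorial valuation ring. It has a center in $F\times\{c\}$.

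If this center had codimension at least two in the smooth variety $F\times C$, then $X_c$ would be ruled by Abhyankar's lemma \cite[Theorem~VI.1.2]{Kol96}. So the center is all of $F\times\{c\}$, and the two discrete valuation rings agree. The birational map is therefore an isomorphism between open subsets meeting the fibers over $c$. These subsets also meet all nearby fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Applying \cite[Theorem~1.1]{BBB16} over each subvariety of $B$, we see that all geometric fibers of $X\to B$ are rational.

Let $\Omega$ be an algebraic closure of $\bbC(B)$. Let $\mathcal V$ be the Riemann--Zariski space of valuation rings of $\Omega$ which have a center on $B$. This space is quasi-compact. Each $V\in\mathcal V$ has rank at most $\delta$, and the residue fields of its primes are algebraically closed. By Theorem~\ref{thm:local}, $X_V\times\bbP^{2\delta}$ is $V$-birational to $\bbP_V^{n+2\delta}$.

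Choose an affine open subset $B_V\subset B$ containing the center of $V$. The ring $V$ is the filtered union of its finitely generated $\sO(B_V)$-subalgebras. By finite presentation, the birational equivalence descends to one of them, say $A_V$, with both open subsets still meeting every fiber. The sets $\{V'\in\mathcal V: V'\supset A_V\}$ are open and cover $\mathcal V$. So there are finitely many such algebras $A_1,\dots,A_r$ with the property that every member of $\mathcal V$ contains one of them.

Embed $\Spec A_i$ as an open subset of a variety $B_i$ which is proper over $B$. Let $B'$ be the closure of the image of $\Spec\Omega$ in $B_1\times_B\dots\times_BB_r$. Then $B'\to B$ is proper, surjective and generically finite. Let $U_i\subset B'$ be the preimage of $\Spec A_i$. Each point of $B'$ is the center of some $V\in\mathcal V$, and it lies in $U_i$ if $V\supset A_i$. Thus the $U_i$ cover $B'$, and the required equivalences are obtained by base change from the $A_i$.

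When $B$ is a curve, the morphism $B'\to B$ is finite. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KT}]
By \cite[Theorem~1]{KT19}, two smooth proper families over a smooth curve in characteristic zero with birational generic fibers have birational fibers over every closed point. So every closed fiber of $X$ is rational. Apply Theorem~\ref{thm:local} to the discrete valuation ring $\sO_{B,b}$ of a closed point $b$, and extend the resulting equivalence to a neighborhood of $b$.
\end{proof}

\end{document}
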